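\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[A short proof of the kinetic approximation]
{A short proof of the subcritical kinetic approximation for equations of
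discrete turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dymov proved that, under a subcritical scaling, the energy spectrum of the
resonant damped/driven cubic NLS equation on a large torus is approximated by
the solution of a wave kinetic equation. We give a short proof of this theorem.
It uses no cumulants, no Feynman diagrams and no earlier kinetic approximation.
Its core is an induction on a single quantity: the operator norm of the
derivative of a Picard iterate with respect to the noise. The restriction
$r_*>d-1$ on the order of the damping turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}
Wave turbulence predicts that the energy spectrum of a weakly nonlinear wave
system in a large box obeys a kinetic equation. In the stochastic model of
Zakharov and L'vov the system is the cubic NLS equation on the torus
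$\R^d/L\Z^d$, with a nonlinearity of size $\lambda$, a damping of size $\nu$
and a random force of size $\sqrt\nu$. Put $\lambda=\eps\nu L$ and let
$\nu\to0$ with $L$ fixed. Then only resonant interactions survive
(see \cite{HKM} and \cite[Section 2.1]{Dy}). In the slow time $\tau=\nu t$ one
obtains for the Fourier amplitudes the \emph{effective equation of discrete
turbulence}, which is the subject of this paper:
\begin{equation}\label{eff}
\dot a_s+\ga_sa_s=i\eps Y_s(a)+b(s)\dot\beta_s,\qquad a_s(0)=0,\qquad
s\in\Z^d_L:=L^{-1}\Z^d .
\end{equation}
Here $Y(a)=Y(a,a,a)$ and
\[
Y_s(x,y,z)=L^{1-d}\sum_{s_1,s_2,s_3\in\Z^d_L}\Delta^{s_1s_2}_{s_3s}\,
x_{s_1}y_{s_2}\bar z_{s_3}.
\]
The coefficient $\Delta^{s_1s_2}_{s_3s_4}$ equals $1$ if
\begin{equation}\label{rect}
s_1=s+u,\qquad s_2=s+v,\qquad s_3=s+u+v,\qquad s_4=s
\end{equation}
with $u\cdot v=0$ and $u,v\ne0$, so that the four points are the vertices of a
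non-degenerate rectangle. It equals $-1$ if the four points coincide, and $0$
in all other cases.

The $\beta_s$ are independent complex Wiener processes, whose real and
imaginary parts are independent and standard. The function $b>0$ is Schwartz on
$\R^d$. The damping is $\ga_s=\ga^0(|s|^2)$, where $\ga^0\ge1$ is smooth and
increasing on $[0,\infty)$, has polynomially bounded derivatives, and satisfies
\[
c(1+y)^{r_*}\le\ga^0(y)\le C(1+y)^{r_*}\qquad\text{for some } r_*>0 .
\]
We fix $d\ge3$ and $T>0$, and consider times $\tau\in[0,T]$. Let
\begin{align*}
a^{(0)}_s(\tau)&=b(s)\int_0^\tau e^{-\ga_s(\tau-l)}\,d\beta_s(l),\\
\cY_s(x,y,z)(\tau)&=\int_0^\tau e^{-\ga_s(\tau-l)}\,Y_s(x(l),y(l),z(l))\,dl,
\end{align*}
and $\cY(a)=\cY(a,a,a)$. Then \eqref{eff} reads
$a=a^{(0)}+i\eps\cY(a)$.

\subsection{Results}
The energy spectrum $\EE|a_s(\tau)|^2$ is compared with the solution $\fm$ of
the wave kinetic equation
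\begin{equation}\label{WKE}
\dot\fm(s,\tau)=\eps^2K(s,\tau)\fm(\cdot,\tau)-2\ga_s\fm(s,\tau)+2b(s)^2,
\qquad \fm(s,0)=0,
\end{equation}
where $s\in\R^d$ and the cubic operator $K$ is defined in Appendix~\ref{a:WKI}.
The \emph{subcritical scaling} is
\begin{equation}\label{subcr}
\eps=L^{-\alpha},\qquad 0<\alpha\le1/2 .
\end{equation}

\medskip\noindent{\bf Main Theorem.} {\it Under \eqref{subcr} and for large
$L$, the energy spectrum differs from $\fm(s,\tau)$ by $O(\eps^3)$, uniformly on
$[0,T]$ and with arbitrarily fast polynomial decay in $s$.}

\medskip
The precise statement is Theorem~\ref{t:main}. For $r_*>d-1$ it is the main
result of Dymov \cite[Theorem 2.1]{Dy}. The proof below works for every
$r_*>0$, an extension anticipated in \cite{Dy}.

Apart from textbook facts we use two outside results, both stated in the
appendices. One is the noncommutative Khintchine inequality. The other is the
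Heath-Brown asymptotics for lattice sums over the quadric $u\cdot v=0$. The
latter defines the constant in the operator $K$, and it is also an input of
\cite{Dy}. We apply it once, to turn a sum into the kinetic integral.

\subsection{Brief literature review}
For the NLS equation with random initial data, the kinetic approximation was
obtained under subcritical scalings in \cite{CG,DH}, among other works, and under
the critical scaling in \cite{DH1}. A damped/driven equation was treated in
\cite{GH}. These proofs expand the solution in Feynman diagrams.

Equation \eqref{WKE} was derived by Dymov, Kuksin, Maiocchi and
Vl\u adu\c t \cite{DKMV} for the second order truncation of the solution of
\eqref{eff}. The work closest to ours is \cite{Dy}, which starts from that
result and passes to the exact solution. It bounds by induction all joint
cumulants of the terms of the expansion in $\eps$. A second induction does the
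same for the kernels of the powers of the linearized operator. Both use the
circle method. The linearized equation is then inverted with the help of a high
power of that operator, and a contraction argument gives the solution. Like
\cite{CG,DH,Dy}, we build an accurate approximate solution and correct it by a
contraction.

\subsection{Methods}
Let $A^n$ be the Picard iterates of \eqref{eff}, regarded as functions of the
Gaussian input, and let $DA^n$ be their derivatives with respect to it. In this
paragraph ``bounded'' means of size $L^{o(1)}$ in the $\ell^2$ operator norm,
after a truncation in $s$. The proof is a loop of two implications.
\begin{itemize}
\item If $DA^n$ is bounded, then so is the linearization $DY(A^n)$. Indeed,
$DY(A^n)$ is quadratic in $A^n$ and its mean is negligible by symmetry. A
Gaussian comparison inequality replaces the two copies of $A^n$ by independent
white noises. This leaves one explicit random matrix, the same for all $n$.
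\item If $DA^n$ and $DY(A^n)$ are bounded, then so is $DA^{n+1}$, by the chain
rule.
\end{itemize}
The loop replaces both cumulant inductions of \cite{Dy}. It bounds the
linearized operator itself, so no powers or inverses of that operator are needed.
It also works for all $|\eps|\le1$. Since $A^n$ is a polynomial in $\eps$, all
remainder estimates then follow by interpolation.

We have not seen this loop elsewhere, but its tools are known. The comparison
rests on the Maurey--Pisier inequality \cite{Pi}. Iterating an inequality of
this kind to reach a decoupled Gaussian chaos is an idea of Adamczak and Wolff
\cite{AW}; for related matrix inequalities see \cite{HT}. Our bound for the
white noise matrix is a case of the iterated Khintchine inequality of Haagerup
and Pisier \cite{HP}, see also \cite{BLNH}. In dispersive equations this is the
random tensor estimate of Deng, Nahmod and Yue \cite{DNY}, which Kaneshiro
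\cite{Ka} reproved by a Gaussian rotation and the Khintchine inequality. Random
matrix arguments have replaced diagrams for the Anderson model \cite{BDH} and,
through an explicit solution formula, for the Benjamin--Ono equation
\cite{AHS}. The conclusions of Section~\ref{s:spectrum} and
Appendix~\ref{a:WKI} about the second order term and about \eqref{WKE} are due
to \cite{DKMV}. We include direct proofs, which are short on a finite time
interval.

Our intermediate bounds lose a factor $L^{o(1)}$, unlike the moment bounds of
\cite{Dy}. The loss does not reach the theorem, because the spectrum of $A^n$
has no term of order $\eps^3$.

\subsection{Notation}
{\it (1)} We write $\lan x\ran=\max(1,|x|)$, and $C^\#(x)$ for functions that
decay faster than any power of $\lan x\ran$. Constants, and thresholds for
``large $L$'', may depend on $d,T,\alpha,\ga^0,b$ and on the parameters $r,M$
introduced below. They never depend on $s$, $\tau$ or $\eps$.

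{\it (2)} We set $B_\varrho=\{s\in\Z^d_L:|s|\le\varrho\}$. The usual
(unnormalized) norms of $\ell^1(\Z^d_L)$ and $\ell^2(\Z^d_L)$ are $|\cdot|_1$
and $|\cdot|_2$. Complex spaces are regarded as real ones, $D$ is the real
derivative, and $\|\cdot\|$ is the operator norm.

{\it (3)} For a random element $\xi$ of a normed space, $\|\xi\|_p$ is the
$L^p(\PP)$-norm of its norm. As in random matrix theory, we write
$\xi\prec\Theta$ if for all $p\ge1$ and $\delta>0$
\[
\|\xi\|_p\le L^\delta\,\Theta\qquad\text{for } L\ge L(p,\delta).
\]
We use this for non-random $\xi$ too. The relation is preserved by finite sums,
products and integration over $[0,T]$. By Markov's inequality it implies that,
for each fixed $\delta>0$, the norm of $\xi$ exceeds $L^\delta\Theta$ with
probability at most $C^\#(L)$.

\section{Results in detail and schemes of their proofs}

\subsection{The main result}
For $r\ge0$ let $\fX_r$ be the space of families of continuous functions
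$(v_s(\tau))_{s\in\Z^d_L}$ with finite norm
\[
|v|_{\fX_r}=L^{-d}\sum_s\lan s\ran^r\sup_{\tau\le T}|v_s(\tau)| .
\]
For an event $\Om'$ we write $\EE_{\Om'}\xi=\EE(\mathbf 1_{\Om'}\xi)$.

\begin{theorem}\label{t:main}
Let $d\ge3$ and $r_*>0$, and assume \eqref{subcr}.

(i) For every $r\ge0$ and $L\ge L_r$ there is an event $\Om_L$ with
$\PP(\Om_L)\ge1-C^\#_r(L)$ on which \eqref{eff} has a unique solution
$a\in\fX_r$, and
\begin{equation}\label{main}
\sup_{\tau\le T}\Big|\EE_{\Om_L}|a_s(\tau)|^2-\fm(s,\tau)\Big|
\le C_r\lan s\ran^{-r}\eps^3,\qquad s\in\Z^d_L .
\end{equation}

(ii) Suppose that \eqref{eff} has a solution on the whole probability space such
that, for some $m>2$ and $k\ge0$,
\begin{equation}\label{apr}
\EE\sup_{\tau\le T}|a_s(\tau)|^m\le L^kC^\#(s).
\end{equation}
Then \eqref{main} holds with $\EE$ in place of $\EE_{\Om_L}$, for all $r$ and
all $L$ above a threshold independent of $r$. Thus the error is at most
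$C^\#(s)\eps^3$.
\end{theorem}

\subsection{Analysis of quasisolutions}
We first truncate the noise. Since $b$ is Schwartz, there are numbers
$L^{(j)}\uparrow\infty$ such that
$\sum_{|s|>L^{1/j}}\lan s\ran^jb(s)\le L^{-j}$ for $L\ge L^{(j)}$. Put
$\rho=L^{1/j}$ for $L^{(j)}\le L<L^{(j+1)}$. Then
\begin{equation}\label{rho}
\rho\prec1,\qquad
\sum_{s\in\Z^d_L,\ |s|>\rho}\lan s\ran^jb(s)\prec L^{-j}
\quad\text{for every fixed } j .
\end{equation}
Let $\cH=C([0,T],\ell^2(\Z^d_L))$ with the supremum norm, and let
$\cH_\rho\subset\cH$ consist of the functions supported in $B_\rho$. Define
$X\in\cH_\rho$ and the Picard iterates by
\begin{equation}\label{Picard}
X_s=\mathbf 1_{|s|\le\rho}\,a^{(0)}_s,\qquad A^0=X,\qquad
A^{n+1}=X+i\eps\cY(A^n).
\end{equation}
The iterate $A^n$ is supported in $B_{3^n\rho}$. It is the value at $X$ of a
continuous polynomial map $\cH_\rho\to\cH$, whose derivative at $X$ we denote by
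$DA^n$.

Fix an integer $M\ge2$. Our \emph{quasisolution} is $A^M$. Put
\[
\Lambda=B_{3^{M+1}\rho},\qquad E=\ell^2(\Lambda),\qquad R=L^{2d/r_*},
\]
and take $L$ so large that $\Lambda\subset B_{R/4}$. The ball $\Lambda$ carries
the iterates $A^0,\dots,A^{M+1}$. At frequencies of order $R$ and higher the
damping will dominate the nonlinearity. Let $\Pi$ be the projection onto
$\ell^2(B_R)$. For $x,y\in E$ define an operator on $\ell^2(B_R)$ by
\[
Q(x,y)h=\Pi\big(Y(h,x,y)+Y(h,y,x)+Y(x,y,h)\big).
\]
Since $Y$ is symmetric in its first two arguments, $Q$ is a symmetric
real-bilinear map, and $Q(x):=Q(x,x)$ satisfies $Q(x)h=\Pi\,DY(x)h$.

The next proposition is the heart of the paper. In it $\eps$ is a free
parameter.

\begin{proposition}\label{p:bounds}
Let $0\le n\le M+1$ and $r\ge0$. Uniformly in $\eps\in[-1,1]$, $\tau\le T$ and
$s\in\Z^d_L$,
\[
\|DA^n\|\prec1,\qquad A^n_s(\tau)\prec\lan s\ran^{-r},\qquad
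\|Q(A^n(\tau))\|\prec1,\qquad |A^n|_{\cH}\prec L^d .
\]
\end{proposition}

It follows that the spectrum of $A^M$ agrees with its second order Taylor
polynomial in $\eps$ up to $\eps^4L^{o(1)}$. One application of Wick's formula
computes that polynomial and gives the following result.

\begin{proposition}\label{p:spectrum}
Assume \eqref{subcr}. For every $r\ge0$ and large $L$,
\[
\sup_{\tau\le T}\Big|\EE|A^M_s(\tau)|^2-\fm(s,\tau)\Big|
\le C\lan s\ran^{-r}\eps^3,\qquad s\in\Z^d_L .
\]
\end{proposition}

\subsection{Approximation of the exact solution by the quasisolutions}
Under \eqref{subcr} the operator $\eps Q(A^M)$ is small. So the integral form of
\eqref{eff} is a contraction near $A^M$, which leads to

\begin{theorem}\label{t:exact}
Assume \eqref{subcr} and let $r\ge0$. There are an integer $M\ge2$ and, for
large $L$, an event $\Om_L$ with $\PP(\Om_L)\ge1-C^\#(L)$, on which \eqref{eff}
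has a unique solution $a\in\fX_r$, and
\begin{equation}\label{close}
\sup_{\tau\le T}|a_s(\tau)-A^M_s(\tau)|\le L^{-3d}\lan s\ran^{-r-d-1},
\qquad s\in\Z^d_L .
\end{equation}
\end{theorem}

\subsubsection*{Organization of the sequel}
Propositions~\ref{p:bounds} and~\ref{p:spectrum} are proved in
Section~\ref{s:est}, and the two theorems in Section~\ref{s:thm}. The appendices
treat the kinetic equation, two Gaussian inequalities, and lattice points on
the resonant quadric.

\section{Estimates}\label{s:est}

\subsection{Comparison with white noise}
Let $g,g'$ be standard Gaussian vectors in the real Euclidean space $E$,
independent of each other and of $X$.

\begin{lemma}\label{l:comp}
Let $F:\cH_\rho\to E$ be a continuous polynomial map, $\xi=F(X)$ and
$J=\|DF(X)\|$. Let $\Psi$ be a polynomial map from $E$ to a finite-dimensional
normed space. Then for $p\ge1$
\[
\|\Psi(\xi)-\EE\Psi(\xi)\|_p\le\tfrac\pi2\,b_*\,\|J\|_{2p}\,
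\|D\Psi(\xi)g\|_{2p},\qquad b_*:=\sup b .
\]
\end{lemma}

\begin{proof}
Define $S:L^2([0,T],\ell^2(B_\rho))\to\cH_\rho$ by
$(Sf)_s(\tau)=b(s)\int_0^\tau e^{-\ga_s(\tau-l)}f_s(l)\,dl$. Since $\ga_s\ge1$,
the Cauchy--Schwarz inequality gives $\|S\|\le b_*$. A continuous real linear
functional $\varphi$ on $\cH_\rho$ is an integral against a vector measure on
$[0,T]$. By the stochastic Fubini theorem, $\varphi(X)$ is the Wiener integral
of the $L^2$-function that represents $\varphi\circ S$. Hence
\begin{equation}\label{var}
\EE\,\varphi(X)^2=\|\varphi\circ S\|^2\le b_*^2\|\varphi\|^2 .
\end{equation}

Let $X'$ be an independent copy of $X$ and $\zeta=DF(X)X'$. The Maurey--Pisier
inequality \eqref{MP}, applied to $\Psi\circ F$, gives
\[
\|\Psi(\xi)-\EE\Psi(\xi)\|_p\le\tfrac\pi2\|D\Psi(\xi)\zeta\|_p .
\]
Condition on $X$. Then $\zeta$ is a centred Gaussian vector in $E$, and by
\eqref{var} its covariance is at most $b_*^2J^2\,\mathrm{Id}$. So $b_*Jg$ has
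the law of $\zeta+\zeta'$, with $\zeta'$ centred Gaussian and independent of
$\zeta$. Jensen's inequality in $\zeta'$ yields
$\|D\Psi(\xi)\zeta\|_p\le b_*\|J\,D\Psi(\xi)g\|_p$. It remains to apply the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:white}
$\|Q(g,g')\|\prec1$.
\end{lemma}

\begin{proof}
Split $g$ and $g'$ into real and imaginary parts. Then $Q(g,g')h$ is a sum of
twelve terms $cGh$ or $cG\bar h$ with $|c|=1$, where $G$ is a matrix of the form
\[
G_{sk}=\sum_{\s,\s'\in\Lambda}t_{sk\s\s'}\,\chi_\s\chi'_{\s'},
\qquad s,k\in B_R .
\]
Here $\chi_\s,\chi'_{\s'}$ are independent standard real Gaussians, and
$t_{sk\s\s'}=L^{1-d}\Delta^{s_1s_2}_{s_3s}$ with $(s_1,s_2,s_3)$ a fixed
permutation of $(k,\s,\s')$.

Apply the Khintchine inequality \eqref{NCK} in $\chi'$, with $\chi$ fixed. Then
apply it in $\chi$ to each of the two resulting matrices. All dimensions are at
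most a fixed power of $L$, so for every integer $p\ge1$
\[
\|G\|_{2p}\le C_pL^{C/p}\max\big(\|t\|_{s|k\s\s'},\ \|t\|_{s\s\s'|k},\
\|t\|_{s\s|k\s'},\ \|t\|_{s\s'|k\s}\big),
\]
with $C$ independent of $p$. The bar separates row indices from column indices.

Suppose that a matrix has entries bounded by $L^{1-d}$, at most $n_1$ non-zero
entries in each row and at most $n_2$ in each column. By Schur's test its norm
is at most $L^{1-d}\sqrt{n_1n_2}$. For the first two matrices above, one of
$n_1,n_2$ is $1$, since three indices determine the fourth. The other is
$\prec L^{2d-2}$ by Lemma~\ref{l:count}(a). For the last two,
$n_1,n_2\prec L^{d-1}$ by Lemma~\ref{l:count}(b). So the maximum is $\prec1$.
As $p$ can be taken arbitrarily large, $\|G\|\prec1$.
\end{proof}

\subsection{Estimates for the iterates}

\begin{proof}[Proof of Proposition~\ref{p:bounds}]
{\it Step 1: symmetry.} For $\theta\in\R$ and $x\in\R^d$, the map
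$(y_s)\mapsto(e^{i(\theta+s\cdot x)}y_s)$ preserves the law of $X$. It commutes
with $y\mapsto\cY(y)$, because $s_1+s_2-s_3=s$ whenever
$\Delta^{s_1s_2}_{s_3s}\neq0$. So it preserves the law of $\xi:=A^n(\tau)$.
Therefore
\[
\EE\xi_s=0,\qquad \EE\xi_s\xi_k=0,\qquad\text{and}\qquad
\EE\xi_s\bar\xi_k=0\ \text{ if } s\ne k .
\]
If $s_2=s_3$, then $\Delta^{s_1s_2}_{s_3s}$ vanishes unless all four indices
coincide. Hence
\begin{equation}\label{mean}
\big(\EE Q(\xi)h\big)_s=-2L^{1-d}\,\EE|\xi_s|^2\,h_s .
\end{equation}

{\it Step 2: the first bound implies the second and the third.} Assume
$\|DA^n\|\prec1$. Then Lemma~\ref{l:comp} applies to $\xi=A^n(\tau)$ with
$J\le\|DA^n\|\prec1$. The choice $\Psi(x)=x_s$ gives $\xi_s\prec1$. Since $\xi$
vanishes outside $\Lambda$ and $\lan s\ran\prec1$ on $\Lambda$, we get
$\xi_s\prec\lan s\ran^{-r}$.

Now use the lemma twice more. Take first $\Psi(x)=Q(x)$, so that
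$D\Psi(\xi)g=2Q(\xi,g)$. Then fix $g$ and take the linear map $\Psi(x)=Q(x,g)$,
for which $\EE\Psi(\xi)=0$. This gives
\[
\|Q(\xi)-\EE Q(\xi)\|_p\le C\|J\|_{2p}\|Q(\xi,g)\|_{2p}
\le C'\|J\|_{4p}^2\,\|Q(g',g)\|_{4p}.
\]
By Lemma~\ref{l:white} and \eqref{mean}, $\|Q(\xi)\|\prec1$.

{\it Step 3: induction.} We have $\|DA^0\|=1$. Integration by parts gives
\begin{equation}\label{OU}
\sup_{\tau\le T}|a^{(0)}_s(\tau)|\le2b(s)\sup_{\tau\le T}|\beta_s(\tau)|,
\end{equation}
and summing over $s$ we get $|A^0|_\cH\prec L^d$.

Let $n\le M$ and $P_n=\int_0^T\|Q(A^n(l))\|\,dl$. If $x$ and $h$ are supported
in $B_{3^n\rho}$, then $DY(x)h=Q(x)h$ and $Y(x)=\frac13Q(x)x$. So \eqref{Picard}
and the chain rule give
\[
\|DA^{n+1}\|\le1+P_n\|DA^n\|,\qquad
|A^{n+1}|_\cH\le|X|_\cH+P_n|A^n|_\cH .
\]
If $\|DA^n\|\prec1$, then $P_n\prec1$ by Step 2. Thus the first and the fourth
bounds pass from $n$ to $n+1$.
\end{proof}

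\begin{corollary}\label{c:Taylor}
Let $N^{(k)}_s(\tau)$ be the coefficient of $\eps^k$ in
$N_s(\tau):=\EE|A^M_s(\tau)|^2$. For every $r\ge0$, uniformly in $|\eps|\le1$,
\[
|A^{M+1}-A^M|_\cH\prec|\eps|^{M+1}L^d,\qquad
N_s-N_s^{(0)}-\eps^2N^{(2)}_s\prec\eps^4\lan s\ran^{-r}.
\]
\end{corollary}

\begin{proof}
Both $A^{M+1}-A^M$ and $N_s$ are polynomials in $\eps$ of degree at most
$3^{M+1}$. By Lagrange interpolation their coefficients are fixed linear
combinations of their values at finitely many fixed points of $[-1,1]$. By
Proposition~\ref{p:bounds} the coefficients are therefore $\prec L^d$ and
$\prec\lan s\ran^{-r}$ respectively.

By \eqref{Picard} and induction, $A^{n+1}-A^n$ is divisible by $\eps^{n+1}$.
This proves the first bound. Replacing $(X,\eps)$ by $(\bar X,-\eps)$ turns
$A^M$ into $\bar A^M$, and $\bar X$ has the law of $X$. So $N_s$ is even in
$\eps$, which proves the second bound.
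\end{proof}

\subsection{The energy spectrum of the quasisolution}\label{s:spectrum}
Here we prove Proposition~\ref{p:spectrum}, using the notation of
Appendix~\ref{a:WKI}. The lattice analogue of the kinetic integral is
\[
K_L(s,\tau)y=4L^{2-2d}\sum_{\substack{u,v\in\Z^d_L\setminus\{0\}\\u\cdot v=0}}
\Phi[y](s,u,v,\tau).
\]

{\it Step 1: the coefficient of $\eps^2$.} We have
$N^{(0)}_s=\EE|X_s|^2=\mathbf 1_{|s|\le\rho}\,\fm^{(0)}(s,\cdot)$, and
\begin{equation}\label{cov}
\EE X_s(\tau)\bar X_s(l)=e^{-\ga_s(\tau-l)}N^{(0)}_s(l)
=\frac{\sinh\ga_sl}{\sinh\ga_s\tau}\,N^{(0)}_s(\tau),\qquad 0<l\le\tau .
\end{equation}
We claim that
\begin{equation}\label{N2}
\dot N^{(2)}_s+2\ga_sN^{(2)}_s=K_L(s,\tau)N^{(0)}(\tau),\qquad N^{(2)}_s(0)=0 .
\end{equation}
By \eqref{Picard} and It\^o's formula,
\[
\dot N_s+2\ga_sN_s=2b(s)^2\mathbf 1_{|s|\le\rho}
-2\eps\operatorname{Im}\EE\big(Y_s(A^{M-1})\bar A^M_s\big).
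\]
Modulo $\eps^2$, both $A^{M-1}$ and $A^M$ equal $A^1=X+\eps V$, where
$V=i\cY(X)$. So the left side of \eqref{N2} is the coefficient of $\eps$ in
\begin{equation}\label{quartic}
-2L^{1-d}\sum_{s_1,s_2,s_3}\Delta^{s_1s_2}_{s_3s_4}\operatorname{Im}
\EE\big(A^1_{s_1}A^1_{s_2}\bar A^1_{s_3}\bar A^1_{s_4}\big),\qquad s_4=s .
\end{equation}
When the four indices coincide the expectation is real and contributes nothing.
Otherwise they are distinct, and the coefficient of $\eps$ has four terms, one
for each position of $V$.

Consider $\EE X_{s_1}X_{s_2}\bar X_{s_3}\bar V_{s_4}$. The three explicit factors
$X$ are independent. So in Wick's formula each of them must be paired with one of
the three factors inside $\bar V_{s_4}$, and this can be done in two ways. By
\eqref{cov} and \eqref{Z},
\[
\EE X_{s_1}X_{s_2}\bar X_{s_3}\bar V_{s_4}
=-2iL^{1-d}\,\cZ^4\,N^{(0)}_{s_1}N^{(0)}_{s_2}N^{(0)}_{s_3}.
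\]
The same computation with $V$ at the vertex $s_j$ gives
$\mp2iL^{1-d}\cZ^j\prod_{n\ne j}N^{(0)}_{s_n}$. The sign is $-$ for the
conjugated positions $j=3,4$ and $+$ for $j=1,2$. Substituting in
\eqref{quartic} we obtain \eqref{N2}.

{\it Step 2: removing the truncation.} By \eqref{rho},
$|N_s^{(0)}-\fm^{(0)}(s,\cdot)|\le L^{-2}\lan s\ran^{-r}$ for large $L$. Any three
vertices in \eqref{rect} determine $(s,u,v)$, and $\lan s\ran$ is at most three
times the product of their brackets $\lan s_n\ran$. Since $0\le\cZ^j\le1$ and
$\fm^{(0)}\le b^2$, we get
\[
\lan s\ran^r\big|K_LN^{(0)}-K_L\fm^{(0)}\big|
\le C\Big(\sum_{|k|>\rho}\lan k\ran^rb(k)^2\Big)
\Big(\sum_{k}\lan k\ran^rb(k)^2\Big)^2\le L^{-1}
\]
for large $L$, again by \eqref{rho}.

{\it Step 3: from the sum to the integral.} The second equality in \eqref{cov}
holds for $\fm^{(0)}$ as well. So, up to sign, the four terms of
$\Phi[\fm^{(0)}(\cdot,\tau)]$ are
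\[
\int_0^\tau e^{-(\ga_{s_1}+\ga_{s_2}+\ga_{s_3}+\ga_{s_4})(\tau-l)}
\prod_{n\ne j}\fm^{(0)}(s_n,l)\,dl,\qquad j=1,\dots,4 .
\]
The exponential has polynomially bounded derivatives, $\fm^{(0)}(\cdot,l)$ is
Schwartz, and $(s,u,v)\mapsto(s_n)_{n\ne j}$ is a linear isomorphism. Hence these
are Schwartz functions of $(s,u,v)$, uniformly in $\tau\le T$. As $d\ge3$,
Theorem~\ref{t:HB} gives
\[
\big|K_L\fm^{(0)}-K\fm^{(0)}\big|\le CL^{-1/2}\lan s\ran^{-r}.
\]

By \eqref{subcr}, $L^{-1/2}\le\eps$. So the three steps show that
\[
\big|N^{(0)}+\eps^2N^{(2)}-\fm^{(0)}-\eps^2\cK\fm^{(0)}\big|
\le C\eps^3\lan s\ran^{-r}.
\]
By Corollary~\ref{c:Taylor}, $N$ differs from $N^{(0)}+\eps^2N^{(2)}$ by at most
$L^\alpha\eps^4\lan s\ran^{-r}=\eps^3\lan s\ran^{-r}$ for large $L$. By
Lemma~\ref{l:WKE}, $\fm$ differs from $\fm^{(0)}+\eps^2\cK\fm^{(0)}$ by at most
$C\eps^4\lan s\ran^{-r}$. This proves Proposition~\ref{p:spectrum}. \qed

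\section{Proofs of Theorems~\ref{t:exact} and~\ref{t:main}}\label{s:thm}

\subsection{Construction of the good event}
Put
\[
q=r+d+1,\qquad W(s)=\lan s/R\ran^q,\qquad \eta=R^{-q-d}L^{-3d},
\]
so that $W=1$ on $B_R$ and $R^{-q}\lan s\ran^q\le W(s)\le\lan s\ran^q$. Let
$\cB$ be the Banach space of those $w$ for which $Ww\in\cH$, with the norm
$|w|_\cB=|Ww|_\cH$. Both $\eps$ and $\eta$ are fixed negative powers of $L$, so
we can fix $M\ge2$ with $\eps^ML^d\le\eta$.

Write $A=A^M$ and $a=A+w$. By \eqref{Picard}, equation \eqref{eff} becomes
\begin{equation}\label{w-eq}
w=\cF(w):=\cR+i\eps\big(\cY(A+w)-\cY(A)\big),
\end{equation}
where $\cR=(a^{(0)}-X)+(A^{M+1}-A^M)$. Let $\Om_L$ be the event on which
\begin{equation}\label{good}
\int_0^T\|Q(A(l))\|\,dl\le\eps^{-1/2},\qquad
\sup_{\tau\le T}|A(\tau)|_1\le L^{2d},\qquad |\cR|_\cB\le\eta/2 .
\end{equation}
By Proposition~\ref{p:bounds} the first quantity is $\prec1$. The second is at
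most $(\#\Lambda)^{1/2}|A|_\cH\prec L^{3d/2}$. By \eqref{OU} and \eqref{rho},
$a^{(0)}-X$ belongs to $\cB$ almost surely and $|a^{(0)}-X|_\cB\prec L^{-j}$ for
every $j$. Together with Corollary~\ref{c:Taylor} this gives
$|\cR|_\cB\prec\eps\eta$. So each bound in \eqref{good} has a power of $L$ to
spare, and $\PP(\Om_L)\ge1-C^\#(L)$.

\subsection{Analysis of equation \eqref{w-eq}}
We work on $\Om_L$. If $s=s_1+s_2-s_3$, then
\begin{equation}\label{weight}
W(s)\le3^q\max\big(W(s_1),W(s_2),W(s_3)\big).
\end{equation}
Also $|x|_1\le|W^{-1}|_2\,|Wx|_2\le C(RL)^{d/2}|Wx|_2$. So Young's inequality
$\ell^2*\ell^1*\ell^1\subset\ell^2$ gives
\begin{equation}\label{tri}
|\cY(x,y,z)|_\cB\le C(RL)^d\,|x|_\cB|y|_\cB|z|_\cB .
\end{equation}

To estimate $D\cY(A)h$ we treat low and high output frequencies $s$ separately.
In each term of $(DY(A)h)_s$ two indices lie in $\Lambda\subset B_{R/4}$. Let $k$
be the remaining one, which belongs to $h$.

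$\bullet$ If $|s|\le R/2$, then $W(s)=1$ and $|k|\le R$, so
$(DY(A)h)_s=(Q(A)\Pi h)_s$. By \eqref{good}, these frequencies contribute at most
$\eps^{-1/2}|h|_\cB$ to $|D\cY(A)h|_\cB$.

$\bullet$ Since $W=1$ on $\Lambda$, \eqref{weight} gives $W(s)\le3^qW(k)$. By
Young's inequality,
\[
|W\,DY(A)h|_2\le C|A|_1^2\,|Wh|_2\le CL^{4d}|Wh|_2 .
\]
If $|s|>R/2$, then $\ga_s\ge cR^{2r_*}=cL^{4d}$. So these frequencies contribute
at most $CL^{4d}|h|_\cB\int_0^\infty e^{-cL^{4d}l}\,dl\le C'|h|_\cB$.

Now let $|w|_\cB\le\eta$. By \eqref{tri} and $|A|_\cB\le L^{2d}$, the operator
$D\cY(A+w)-D\cY(A)$ has norm at most $C(RL)^dL^{2d}\eta\le C$ on $\cB$. Altogether,
for large $L$,
\[
\|D\cF(w)\|\le\eps\,(\eps^{-1/2}+C)\le1/2 .
\]
As $|\cF(0)|_\cB\le\eta/2$, the map $\cF$ is a contraction of the ball
$\{|w|_\cB\le\eta\}$ into itself. Its fixed point $w$ is measurable, being a
limit of iterates. It satisfies $|w_s(\tau)|\le\eta R^q\lan s\ran^{-q}$. This
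gives \eqref{close}, and shows that $a=A+w\in\fX_r$.

Finally, any solution in $\fX_r$ is a bounded continuous curve in $\ell^1$, and
$|Y(x,y,z)|_1\le|x|_1|y|_1|z|_1$. By Gr\"onwall's inequality two such solutions
coincide. Theorem~\ref{t:exact} is proved. \qed

\subsection{Proof of Theorem~\ref{t:main}}
{\it (i)} Take $M$, $\Om_L$ and $a=A+w$ from Theorem~\ref{t:exact}. Then
\[
\Big|\EE_{\Om_L}|a_s|^2-\EE|A_s|^2\Big|
\le\EE_{\Om_L}\big(|w_s|^2+2|w_s||A_s|\big)+\|A_s\|_4^2\,\PP(\Om_L^c)^{1/2}.
\]
By \eqref{close} and Proposition~\ref{p:bounds}, the right side is at most
$L^{-2}\lan s\ran^{-r}\le\eps^3\lan s\ran^{-r}$ for large $L$. Now \eqref{main}
follows from Proposition~\ref{p:spectrum}.

{\it (ii)} By \eqref{apr} the given solution lies in $\fX_r$ almost surely. So on
$\Om_L$ it is the solution from (i). By H\"older's inequality,
\[
\EE_{\Om_L^c}|a_s(\tau)|^2\le\big(L^kC^\#(s)\big)^{2/m}\,\PP(\Om_L^c)^{1-2/m}
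\le C_r\lan s\ran^{-r}\eps^3 .
\]
This proves the claim for $L\ge L_r$. Let $\eps_0$ be as in Lemma~\ref{l:WKE};
it does not depend on $r$. For $\eps_0^{-1/\alpha}\le L\le L_r$, both
$\EE|a_s|^2$ and $|\fm|$ are at most $C_r\lan s\ran^{-r}$, while
$\eps\ge L_r^{-\alpha}$. So in this range it suffices to enlarge $C_r$. \qed

\appendix

\section{Wave kinetic integral}\label{a:WKI}

We use the operator $K$ of \cite{DKMV,Dy}, written in the variables \eqref{rect}.
For $j=1,\dots,4$ let $\cZ^j=0$ at $\tau=0$, and for $\tau>0$ let
\begin{equation}\label{Z}
\cZ^j=\int_0^\tau e^{-\ga_{s_j}(\tau-l)}
\prod_{n\ne j}\frac{\sinh\ga_{s_n}l}{\sinh\ga_{s_n}\tau}\,dl .
\end{equation}
Clearly $0\le\cZ^j\le\min(1,\tau)$. For $y:\R^d\to\R$ put $y_j=y(s_j)$ and
\begin{gather*}
\Phi[y](s,u,v,\tau)=\cZ^4y_1y_2y_3+\cZ^3y_1y_2y_4-\cZ^2y_1y_3y_4-\cZ^1y_2y_3y_4,\\
K(s,\tau)y=4C_d\int\Phi[y](s,u,v,\tau)\,\mu(du\,dv).
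\end{gather*}
Here $C_d$ is the constant of Theorem~\ref{t:HB}, and $\mu$ is the surface
measure on the quadric $\{u\cdot v=0\}\subset\R^{2d}$ divided by
$(|u|^2+|v|^2)^{1/2}$. By the coarea formula,
\begin{equation}\label{mu}
\int f\,d\mu=\int_{\R^d}\frac{du}{|u|}\int_{u^\perp}f(u,v)\,dv .
\end{equation}
Equation \eqref{WKE} is equivalent to $\fm=\fm^{(0)}+\eps^2\cK\fm$, where
\begin{gather*}
\fm^{(0)}(s,\tau)=\frac{b(s)^2}{\ga_s}\big(1-e^{-2\ga_s\tau}\big),\\
(\cK y)(s,\tau)=\int_0^\tau e^{-2\ga_s(\tau-l)}K(s,l)y(\cdot,l)\,dl .
\end{gather*}
Write $[y]_q=\sup_{s\in\R^d}\lan s\ran^q|y(s)|$.

\begin{lemma}\label{l:WKE}
There is $\eps_0\in(0,1]$ such that for $0<\eps\le\eps_0$ equation \eqref{WKE}
has a unique continuous solution with $\sup_{\tau\le T}[\fm]_{d+1}<\infty$. For
every $q\ge d+1$ and $\tau\le T$ it satisfies
\[
[\fm]_q\le C(q),\qquad [\fm-\fm^{(0)}-\eps^2\cK\fm^{(0)}]_q\le C(q)\,\eps^4 .
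\]
\end{lemma}

\begin{proof}
For distinct $j,n\in\{1,2,3\}$ we have
$\int\lan s_j\ran^{-d-1}\lan s_n\ran^{-d-1}d\mu\le C$, uniformly in $s$. For the
pairs $(1,2)$ and $(1,3)$ this follows by integrating first in $v$ in \eqref{mu}.
For $(2,3)$ exchange $u$ and $v$. In each product in $\Phi[y]$ the factor
$\lan s\ran^{-q}$ can be taken from $y_4$ if it is present, and otherwise from
the factor with the largest $|s_j|$, since then $|s_j|\ge|s|/3$. So the trilinear
map underlying $K$ satisfies
\begin{equation}\label{tame}
[K(y^1,y^2,y^3)]_q\le C(q)\sum_{j=1}^3[y^j]_q\prod_{n\ne j}[y^n]_{d+1}.
\end{equation}
It preserves continuity, by dominated convergence.

Take $q=d+1$. For small $\eps$, the contraction principle shows that the iterates
$y^{(0)}=\fm^{(0)}$, $y^{(k+1)}=\fm^{(0)}+\eps^2\cK y^{(k)}$ stay bounded and
converge to a solution. Gr\"onwall's inequality gives uniqueness. For any
$q\ge d+1$, \eqref{tame} now gives
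\[
[y^{(k+1)}(\tau)]_q\le C+C\int_0^\tau[y^{(k)}(l)]_q\,dl,\qquad C=C(q).
\]
Hence $[y^{(k)}(\tau)]_q\le Ce^{C\tau}$ for all $k$, and the same bound holds for
$\fm$. Using \eqref{tame} twice more we obtain
$[\fm-\fm^{(0)}]_q\le C(q)\eps^2$, and then
$[\cK\fm-\cK\fm^{(0)}]_q\le C(q)\eps^2$.
\end{proof}

\section{Two Gaussian inequalities}

{\it The Maurey--Pisier inequality} \cite{Pi}. Let $X,X'$ be independent copies
of a centred Gaussian element of a separable Banach space. Let $f$ be a
continuous polynomial map from this space to a finite-dimensional normed space.
Then for $p\ge1$
\begin{equation}\label{MP}
\|f(X)-\EE f(X)\|_p\le\tfrac\pi2\|Df(X)X'\|_p .
\end{equation}
We recall the proof. By Jensen's inequality the left side is at most
$\|f(X')-f(X)\|_p$. Put $X_\theta=X\cos\theta+X'\sin\theta$. Then
$f(X')-f(X)=\int_0^{\pi/2}Df(X_\theta)\,\partial_\theta X_\theta\,d\theta$. Each
pair $(X_\theta,\partial_\theta X_\theta)$ has the law of $(X,X')$, so
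Minkowski's inequality gives \eqref{MP}.

\medskip
{\it The noncommutative Khintchine inequality} is due to Lust-Piquard \cite{LP}.
We use the form in \cite[Theorem 3.2]{vH}, where a short proof by Gaussian
integration by parts is given. Let $H_j$ be finitely many real symmetric matrices,
$\chi_j$ independent standard real Gaussians, and $p\ge1$ an integer. Then
\[
\EE\operatorname{Tr}\Big(\sum_j\chi_jH_j\Big)^{2p}
\le(2p-1)^p\operatorname{Tr}\Big(\sum_jH_j^2\Big)^p .
\]
Let $t=(t_{xyj})$ be a finite real array in which $x$ and $y$ take $n_1$ and
$n_2$ values. Denote by $\|t\|_{xj|y}$ the operator norm of $t$ as a matrix with
rows $(x,j)$ and columns $y$, and similarly for other splittings of the indices.
Apply the inequality to
$H_j=\big(\begin{smallmatrix}0&t_j\\t_j^{\mathsf T}&0\end{smallmatrix}\big)$,
where $t_j=(t_{xyj})_{x,y}$. Since
$\|\sum t_jt_j^{\mathsf T}\|=\|t\|_{x|yj}^2$ and
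$\|\sum t_j^{\mathsf T}t_j\|=\|t\|_{xj|y}^2$, we get
\begin{equation}\label{NCK}
\Big\|\sum_j\chi_jt_j\Big\|_{2p}
\le\sqrt{2p}\,(n_1+n_2)^{1/(2p)}\max\big(\|t\|_{x|yj},\|t\|_{xj|y}\big).
\end{equation}

\section{Bounds for sums over quadrics}

The estimates of Section~\ref{s:est} need only the following elementary count.
The use of the divisor bound for such counts is standard, see e.g.\ \cite{DH}.

\begin{lemma}\label{l:count}
Consider the quadruples with $\Delta^{s_1s_2}_{s_3s_4}\ne0$. Choose three of the
four positions, and call the points in them $s,\s,\s'$.

(a) Given $s\in B_R$, the number of quadruples with $\s,\s'\in\Lambda$ is
$\prec L^{2d-2}$.

(b) Given $s$ and $\s$, the number of quadruples with $\s'\in\Lambda$ is
$\prec L^{d-1}$.
\end{lemma}

\begin{proof}
The three points determine the quadruple. Either they all coincide, which
accounts for at most one quadruple, or they form a non-degenerate right triangle.
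The position of the right angle depends only on the chosen positions.

(b) The point $\s'$ lies on a given hyperplane or a given sphere. Such a set meets
every line parallel to a suitable coordinate axis in at most two points. The
number of these lines that meet $\Lambda$ is $\prec L^{d-1}$.

(a) Let $u,v\in\Z^d$ be the two legs of the triangle, multiplied by $L$. They
determine $\s,\s'$ and satisfy $u\cdot v=0$. Each of their coordinates lies in a
given set of $H\prec L$ integers, all bounded by a fixed power of $L$. There are
at most $(2H)^d\le2^dH^{2d-2}$ pairs with $u_jv_j=0$ for all $j$. If
$u_jv_j\ne0$ for some $j$, choose the other $2d-2$ coordinates first. They
determine the non-zero integer $u_jv_j$. By the divisor bound this leaves
$\prec1$ choices for $(u_j,v_j)$.
\end{proof}

The last result is used only in Step 3 of Section~\ref{s:spectrum}. It is
Heath-Brown's theorem \cite{HB}, as refined in \cite{NT}, for the form $u\cdot v$.
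We quote it from \cite[Theorem B]{DKMV}.

\begin{theorem}\label{t:HB}
Let $d\ge3$. There are constants $C_d\in(1,1+2^{2-d})$, $C$ and $n$, depending
only on $d$, such that for every Schwartz function $f$ on $\R^{2d}$ and $L\ge2$
\[
\bigg|L^{2-2d}\!\!\sum_{\substack{u,v\in\Z^d_L\setminus\{0\}\\u\cdot v=0}}\!\!f(u,v)
-C_d\int f\,d\mu\bigg|
\le CL^{5/2-d}\max_{|\kappa|\le n}\,\sup_{z}\,\lan z\ran^n|\partial^\kappa f(z)| .
\]
\end{theorem}

\end{document}
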